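\documentclass[11pt,oneside]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\br}{\underline{\mathrm{br}}}
\newcommand{\piave}{\pi^{\mathrm{ave}}}
\newcommand{\pifree}{\pi^{\mathrm{free}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\LARGE\bf A Short Proof that Logit-Q Dynamics\\ Are Efficient in Stochastic Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Donmez, Unlu and Sayin that
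logit-Q dynamics reach (near) efficient equilibrium in stochastic teams. These dynamics
run log-linear learning at each state, with evolving Q-function estimates as payoffs.
The proof covers all four variants of the dynamics and recovers their error bounds. It
also improves the bound on the utility loss by the factor $1+\gamma$, where $\gamma$ is
the discount factor. The key idea is to check directly that the empirical distribution
of play is almost invariant under the current transition matrix. This follows from one
counting identity, and it replaces the epochs, the coupling and the differential
equation approximation of the original proof.
\end{abstract}

\section{Introduction}

Stochastic games \citep{Shapley53} model agents whose joint actions determine both
their payoffs and the state they face next. Even when the agents share one objective,
such a game can have poor equilibria, so it matters which equilibrium a learning rule
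selects. In repeated identical-interest games, log-linear learning favors the efficient
ones \citep{Blume93,Marden12}. \citet{DUS23} carried this property over to discounted
stochastic teams with unknown transitions. Their \emph{logit-Q dynamics} interleave
log-linear learning with Q-learning \citep{Watkins92} along a single trajectory, and
their main theorem bounds the long-run distance from the team optimum.

\subsection{Contributions}

In this paper, we show that this theorem has an elementary proof. We first prove that
the empirical distribution of play at each state is \emph{almost invariant} under the
current logit transition matrix (see Proposition~\ref{prop:tracking}). A fact about a
single fixed matrix then places it near the softmax of the current Q-function estimate
(see Lemma~\ref{lem:static}), and the Bellman contraction finishes the argument. The
only limit theorem of probability that we use is the almost sure convergence of
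$L^2$-bounded martingales. No lemma of \citet{DUS23} and no convergence theorem for
stochastic approximation or Q-learning is invoked.

We obtain the theorem in full (see Theorem~\ref{thm:main}), with two small gains. The
step sizes need not be monotone, and a factor $1+\gamma$ disappears from the bound on
the utility loss.

\subsection{Challenges}

The action profiles played at a state do not form a Markov chain, because their
transition matrix depends on estimates that are learned from the play itself. Moreover,
these estimates are not known to converge. The original proof controls the \emph{law}
of the play. It builds epochs of slowly growing length, couples the play in each epoch
to a chain with frozen payoffs, and passes the resulting recursion across epochs to a
differential equation with a Lyapunov function.

The algorithm, however, uses only the \emph{counts} of the action profiles. For counts,
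there is a balance equation along almost every sample path: the number of times a
profile is played equals the sum of the conditional probabilities of playing it, up to
a lower-order term. We use this equation twice. The first use shows that all profiles
have positive frequency, which forces the estimates to move by $o(1/k)$ at the $k$th
visit to the state. At this speed, all past transition matrices can be replaced by the
latest one, and the same equation then says that the counts are almost invariant.

\subsection{Related Works}

The closest work is \citet{DUS23}, which contains the only earlier proof of the theorem
that we know. We keep its reduction to a tracking result, its decomposition of the
independent revision rule by the number of revising agents, and, with small changes,
its passage from tracking to values and from values to utilities. \citet{Unlu22}
treated an episodic version in which the algorithm itself freezes the estimates, and
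\citet{Donmez24} applied epochs and coupling to multi-team games. \citet{Zhang24}
studied equilibrium selection over a finite horizon, where backward induction is
available.

Our tools are classical. Martingale balance equations for state frequencies appear in
strong laws for nonhomogeneous Markov chains \citep{Liu96,Yang02}, and \citet{Borkar06}
uses the related invariance of limiting occupation measures for controlled Markov
noise. Another standard route to slowly varying chains is the Poisson equation
\citep{Benveniste90,Benaim08,Laitinen24}. It requires regularity estimates for the
solution of that equation and for the stationary distribution, and we need neither.
Lemma~\ref{lem:static} is Doeblin's minorization argument \citep[Chapter~4]{Levin17}.
Lemma~\ref{lem:average} is a standard averaging fact of the kind underlying the
Q-learning proofs of \citet{Jaakkola94} and \citet{Tsitsiklis94}. Our contribution is
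to show that these tools suffice for the logit-Q dynamics.

\subsection{Organization}

Sections~\ref{sec:model} and~\ref{sec:dynamics} recall the model and the dynamics.
Section~\ref{sec:result} states the theorem, Section~\ref{sec:proof} proves it, and
Section~\ref{sec:conclusion} concludes. Two short appendices prove the two lemmas.

\section{Stochastic Teams}\label{sec:model}

A stochastic team consists of a finite state set $S$, agents $i\in[N]$ with finite
action sets $A^i$, a common stage-payoff $r:S\times A\to[0,1]$ with $A:=\prod_iA^i$,
transition probabilities $p(s'\mid s,a)$, and a discount factor $\gamma\in[0,1)$. We
treat distributions $\nu\in\Delta(A)$ as row vectors and write
$\nu\cdot q:=\sum_a\nu(a)q(a)$. A joint Markov stationary strategy
$\pi:S\to\Delta(A)$ has utility
\[
U(\pi;s):=\E_\pi\Big[\sum_{t\ge0}\gamma^t r(s_t,a_t)\;\Big|\;s_0=s\Big].
\]
Let $Q_*$ and $v_*$ be the unique solution of the Bellman equations
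\begin{equation}\label{eq:bellman}
Q_*(s,a)=r(s,a)+\gamma\sum_{s'}p(s'\mid s,a)\,v_*(s'),\qquad v_*(s)=\max_aQ_*(s,a).
\end{equation}
Then $v_*(s)=\max_\pi U(\pi;s)$ for every $s$ \citep[Chapter~6]{Puterman94}. The team
is \emph{irreducible} if some Markov stationary strategy induces an irreducible chain
on $S$.

\section{Logit-Q Dynamics for Stochastic Teams}\label{sec:dynamics}

We now recall the dynamics of \citet{DUS23}. Let $c_t(s)$ and $c_t(s,a)$ count the
occurrences of $s$ and $(s,a)$ in stages $0,\dots,t$. Let $a_t(s)$ be the last profile
played at $s$ in these stages, with an arbitrary value before the first visit. Fix
$\tau>0$. For a real function $q$ on a finite set, its softmax is
\[
\br(q)(b):=\frac{\exp(q(b)/\tau)}{\sum_{b'}\exp(q(b')/\tau)}.
\]
All agents start from $Q_0\equiv0$ and perform the same updates, so they share one
estimate $Q_t$. Stage $t$ has three steps.

\begin{enumerate}
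\item \emph{Revision.} A set $I_t\subset[N]$ is drawn independently of the past. In the
\emph{coordinated} scheme, it consists of one uniformly chosen agent. In the
\emph{independent} scheme, it contains each agent independently with probability
$\delta\in(0,1)$. The agents $i\in I_t$ independently draw
$a_t^i\sim\br(Q_t(s_t,\cdot,a_{t-1}^{-i}(s_t)))$, and the others repeat
$a_{t-1}^i(s_t)$.

\item \emph{Estimated play.} For each $s$, the \emph{averaging} scheme takes $\pi_t(s)$
to be $\piave_t(s):=c_t(s,\cdot)/c_t(s)$. The \emph{exploration-free} scheme takes it
to be $\pifree_t(s)$, the uniform distribution on the maximizers of $c_t(s,\cdot)$.
Both are uniform on $A$ while $c_t(s)=0$. The value estimate is
$v_t(s):=\pi_t(s)\cdot Q_t(s,\cdot)$.

\item \emph{Update.} The next state $s_{t+1}\sim p(\cdot\mid s_t,a_t)$ is observed, and
only the entry $(s_t,a_t)$ changes:
\begin{equation}\label{eq:Q}
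Q_{t+1}(s_t,a_t)=Q_t(s_t,a_t)
+\beta_{c_t(s_t,a_t)}\big(r(s_t,a_t)+\gamma v_t(s_{t+1})-Q_t(s_t,a_t)\big),
\end{equation}
where the $\beta_c\in(0,1)$ are fixed step sizes.
\end{enumerate}

The two choices of scheme give the four dynamics named in Table~\ref{tab:bounds}. By
induction, $Q_t(s,\cdot)$ stays in the cube $\cQ:=[0,1/(1-\gamma)]^A$. For payoffs
$q\in\cQ$, every entry of $\br(q)$ and of $\br(q(\cdot,a^{-i}))$ is at least
\[
\epsilon_0:=\frac1{|A|}\exp\Big(-\frac1{\tau(1-\gamma)}\Big).
\]
Let $P_q(a,b)$ be the probability that the revision step turns profile $a$ into profile
$b$ when the payoff is $q$. Let $G_q$ be this matrix for the coordinated scheme.

\section{Convergence Results}\label{sec:result}

In this section, we state the theorem under the following condition on the step sizes.

\begin{assumption}\label{assume:step}
We have $\sum_c\beta_c=\infty$ and $c\beta_c\to0$ as $c\to\infty$.
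\end{assumption}

These conditions are items $(ii)$ and $(iii)$, with $m=1$, of Assumption~1 in
\citet{DUS23}. They imply $\sum_c\beta_c^2<\infty$.

The error bounds involve the following constants. Let $p_0$, $p_1$ and $p_2$ be the
probabilities that $|I_t|=0$, $|I_t|=1$ and $|I_t|\ge2$. Let $\epsilon\in(0,1)$ be any
lower bound, uniform in $q\in\cQ$, on the probability under $G_q$ of an $N$-step path
that changes at most one coordinate per step. For example, $\epsilon=(\epsilon_0/N)^N$
qualifies. Set
\begin{equation}\label{eq:constants}
\lambda:=\Big(\frac{p_1}{p_1+p_2}\Big)^N,\qquad
\Lambda:=2(1-\lambda)\frac{1+\lambda\epsilon^2}{\lambda\epsilon^2},\qquad
\Xi:=\tau\log\Big(1+\frac{2\Lambda}{\epsilon_0}\Big).
\end{equation}
For independent revision, these are the constants $\lambda(\delta)$, $\Lambda(\delta)$
and $\Xi(\delta)$ of \citet{DUS23}, who write $\epsilon$ for both of our $\epsilon$ and
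$\epsilon_0$. For coordinated revision, $p_2=0$ and so $\Lambda=\Xi=0$. We can therefore
treat both revision schemes at once.

\begin{table}[ht]
\centering
\caption{The four dynamics and the constant $\eta$ of Theorem~\ref{thm:main}.}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Dynamics & Revision & Estimated play & $\eta$\\ \hline\hline
AL-Q  & coordinated & $\piave_t$  & $\tau\log|A|$\\
AIL-Q & independent & $\piave_t$  & $\tau\log|A|+\Lambda/(1-\gamma)$\\
EL-Q  & coordinated & $\pifree_t$ & $0$\\
EIL-Q & independent & $\pifree_t$ & $\Xi$
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let the agents of an irreducible stochastic team follow one of the dynamics in
Table~\ref{tab:bounds}, and let Assumption~\ref{assume:step} hold. Then, almost surely,
for all $(s,a)$,
\begin{subequations}
\begin{align}
&\limsup_{t\to\infty}\,|Q_t(s,a)-Q_*(s,a)|\le e_Q:=\frac{\gamma\,\eta}{1-\gamma},
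\label{eq:resultQ}\\
&\limsup_{t\to\infty}\,\big|\max_\pi U(\pi;s)-U(\pi_t;s)\big|\le\frac{\eta}{(1-\gamma)^2}.
\label{eq:resultU}
\end{align}
\end{subequations}
\end{theorem}

The constant $e_Q$ is the one in Theorem~1 of \citet{DUS23}. Their bound on the utility
loss is $\frac{1+\gamma}{\gamma(1-\gamma)}e_Q=\frac{(1+\gamma)\eta}{(1-\gamma)^2}$, so
Theorem~\ref{thm:main} contains their theorem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that $\piave_t(s)$ tracks the softmax of $Q_t(s,\cdot)$. It follows that
$v_t(s)$ is asymptotically within $\eta$ of $\max_aQ_t(s,a)$, and both bounds are
consequences of this estimate.

\subsection{Almost Invariant Distributions of the Logit Dynamics}

The following lemma concerns one fixed payoff and involves no learning. Its proof is in
Appendix~\ref{app:static}.

\begin{lemma}\label{lem:static}
For every $q\in\cQ$ and $\nu\in\Delta(A)$,
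\[
\|\nu-\br(q)\|_1\le\Lambda+\frac{N}{\epsilon p_1}\,\|\nu-\nu P_q\|_1 .
\]
\end{lemma}

\subsection{Tracking Result for the Empirical Play}

All the noise in the dynamics is handled by the next lemma, proved in
Appendix~\ref{app:average}.

\begin{lemma}\label{lem:average}
Let $(\cH_t)$ be a filtration. Let the $\xi_t$ be uniformly bounded and
$\cH_{t+1}$-measurable, with $\E[\xi_t\mid\cH_t]=0$.
\begin{enumerate}
\item[$(i)$] Let $w_t\in[0,1]$ be $\cH_t$-measurable, with $\sum_tw_t^2$ bounded by a
deterministic constant. If
\[
x_{t+1}=(1-w_t)x_t+w_t(y_t+\xi_t),
\]
then $\limsup x_t\le\limsup y_t$ almost surely on the event $\{\sum_tw_t=\infty\}$.
\item[$(ii)$] Let $\chi_t\in\{0,1\}$ be $\cH_t$-measurable and
$n_t:=\sum_{u\le t}\chi_u$. Then $\sum_{u\le t}\chi_u\xi_u=o(n_t)$ almost surely on the
event $\{n_t\to\infty\}$.
\end{enumerate}
\end{lemma}

Let $\cF_t$ be the history up to the observation of $s_t$, and let $\cF_t^+$ also
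include $I_t$ and $a_t$. Thus $Q_t$ is $\cF_t$-measurable and $v_t$ is
$\cF_t^+$-measurable. The following proposition is the core of the proof.

\begin{proposition}[Tracking Result]\label{prop:tracking}
Almost surely, every pair $(s,a)$ occurs infinitely often, and for every $s$,
\begin{equation}\label{eq:tracking}
\big\|\piave_t(s)-\piave_t(s)P_{Q_t(s,\cdot)}\big\|_1\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $s$ and work on the event that it is visited infinitely often, at stages
$t_1<t_2<\cdots$. Let $b_0$ be the initial profile at $s$, and write
\[
b_k:=a_{t_k},\qquad q_k:=Q_{t_k}(s,\cdot),\qquad \nu_k:=\piave_{t_k}(s).
\]
For each $b\in A$, apply Lemma~\ref{lem:average}$(ii)$ with $\cH_t=\cF_t$,
$\chi_t=\ind{s_t=s}$ and $\xi_t=\ind{a_t=b}-P_{Q_t(s_t,\cdot)}(a_{t-1}(s_t),b)$. This
gives, almost surely on our event, the \emph{balance equation}
\begin{equation}\label{eq:balance}
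\nu_k=\frac1k\sum_{j=1}^kP_{q_j}(b_{j-1},\cdot)+o(1).
\end{equation}
Note that the empirical distribution of $b_0,\dots,b_{k-1}$ is $\nu_k+O(1/k)$.

\smallskip
\emph{Step 1: Every profile has positive frequency.}
If $a$ and $b$ differ in at most one coordinate, then
$P_q(a,b)\ge\kappa:=p_1\epsilon_0/N$ for all $q\in\cQ$. Keeping only the terms with
$b_{j-1}=a$ in \eqref{eq:balance} gives $\nu_k(b)\ge\kappa\,\nu_k(a)-o(1)$, uniformly
over the finitely many such pairs. Every profile is within $N$ such moves of a most
frequent one, so
\begin{equation}\label{eq:freq}
\min_b\nu_k(b)\ge\kappa^N/|A|-o(1).
\end{equation}

\emph{Step 2: The payoffs move slowly.}
From $q_k$ to $q_{k+1}$, only the entry $b_k$ is updated. The step size is $\beta_c$
with $c=k\,\nu_k(b_k)$, and $c\to\infty$ by \eqref{eq:freq}. Hence \eqref{eq:Q},
\eqref{eq:freq} and Assumption~\ref{assume:step} give
\[
k\,\|q_{k+1}-q_k\|_\infty\le\frac{k\beta_c}{1-\gamma}
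=\frac{c\beta_c}{(1-\gamma)\,\nu_k(b_k)}\to0 .
\]
By the triangle inequality, it follows that
\begin{equation}\label{eq:slow}
\frac1k\sum_{j=1}^k\|q_j-q_k\|_\infty
\le\frac1k\sum_{j=1}^{k-1}j\,\|q_{j+1}-q_j\|_\infty\to0 .
\end{equation}

\emph{Step 3: The frequencies are almost invariant.}
The map $q\mapsto P_q$ is smooth, hence Lipschitz on the cube $\cQ$. By
\eqref{eq:slow}, we can therefore replace every $q_j$ in \eqref{eq:balance} by $q_k$:
\[
\nu_k=\frac1k\sum_{j=1}^kP_{q_k}(b_{j-1},\cdot)+o(1)=\nu_kP_{q_k}+o(1).
\]
For $t_k\le t<t_{k+1}$, we have $\piave_t(s)=\nu_k$ and
$Q_t(s,\cdot)\in\{q_k,q_{k+1}\}$. Since $q_{k+1}-q_k\to0$, this proves
\eqref{eq:tracking} for $s$.

\smallskip
\emph{Step 4: Every state recurs.}
The set $R$ of states visited infinitely often is nonempty. If $s\in R$, then every pair
$(s,a)$ occurs infinitely often by \eqref{eq:freq}. Apply
Lemma~\ref{lem:average}$(ii)$ with $\cH_t=\cF_t^+$, $\chi_t=\ind{(s_t,a_t)=(s,a)}$ and
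$\xi_t=\ind{s_{t+1}=s'}-p(s'\mid s_t,a_t)$. It shows that the fraction of these
occurrences followed by $s'$ tends to $p(s'\mid s,a)$. Thus, almost surely, no
transition of positive probability leaves $R$, and irreducibility gives $R=S$.
\end{proof}

\subsection{Convergence of the Q-function Estimates}

We first convert the tracking result into a bound on the value estimates.

\begin{corollary}\label{cor:gap}
Almost surely, $\limsup_t\big(\max_aQ_t(s,a)-v_t(s)\big)\le\eta$ for every $s$.
\end{corollary}

\begin{proof}
Write $q=Q_t(s,\cdot)$, $g=\br(q)$, $\nu=\piave_t(s)$ and $d_t=\|\nu-g\|_1$.
Lemma~\ref{lem:static} and Proposition~\ref{prop:tracking} give
$\limsup d_t\le\Lambda$. If $a^*$ maximizes $q$, then
\begin{equation}\label{eq:ratio}
q(a^*)-q(b)=\tau\log\frac{g(a^*)}{g(b)}\qquad\forall b\in A.
\end{equation}

For the averaging scheme, use $g(a^*)\le1$ and average \eqref{eq:ratio} over $b\sim g$.
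The entropy of $g$ is at most $\log|A|$, so $q(a^*)-g\cdot q\le\tau\log|A|$. Therefore
\[
q(a^*)-v_t(s)\le\tau\log|A|+d_t/(1-\gamma).
\]

For the exploration-free scheme, each $b$ in the support of $\pifree_t(s)$ has
$\nu(b)\ge\nu(a^*)$. Hence
$g(a^*)-g(b)\le(g(a^*)-\nu(a^*))+(\nu(b)-g(b))\le d_t$. Since $g(b)\ge\epsilon_0$,
\eqref{eq:ratio} gives
\[
q(a^*)-v_t(s)\le\tau\log(1+d_t/\epsilon_0).
\]
In both cases, the limit superior of the right-hand side is at most $\eta$.
\end{proof}

Define the finite random variables
\[
D^+:=\limsup_{t\to\infty}\max_{s,a}\,(Q_t-Q_*)(s,a),\qquad
D^-:=\limsup_{t\to\infty}\max_{s,a}\,(Q_*-Q_t)(s,a).
\]
The inequality $v_t(s)\le\max_aQ_t(s,a)$ and Corollary~\ref{cor:gap} give,
respectively,
\begin{equation}\label{eq:values}
\limsup_{t\to\infty}\max_s\,(v_t-v_*)(s)\le D^+,\qquad
\limsup_{t\to\infty}\max_s\,(v_*-v_t)(s)\le D^-+\eta .
\end{equation}
Fix $(s,a)$. By \eqref{eq:bellman} and \eqref{eq:Q}, the error
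$x_t:=Q_t(s,a)-Q_*(s,a)$ obeys the recursion of Lemma~\ref{lem:average}$(i)$ with
$\cH_t=\cF_t^+$ and
\begin{gather*}
w_t=\ind{(s_t,a_t)=(s,a)}\,\beta_{c_t(s,a)},\qquad
y_t=\gamma\sum_{s'}p(s'\mid s,a)\,(v_t-v_*)(s'),\\
\xi_t=\gamma\Big(v_t(s_{t+1})-\sum_{s'}p(s'\mid s_t,a_t)\,v_t(s')\Big).
\end{gather*}
Here $\sum_tw_t^2\le\sum_c\beta_c^2<\infty$, and $\sum_tw_t=\infty$ almost surely
because $(s,a)$ occurs infinitely often. Apply the lemma to $x_t$ and to $-x_t$, use
\eqref{eq:values}, and maximize over $(s,a)$. We obtain $D^+\le\gamma D^+$ and
$D^-\le\gamma(D^-+\eta)$, that is,
\begin{equation}\label{eq:D}
D^+\le0,\qquad D^-\le\frac{\gamma\,\eta}{1-\gamma}=e_Q .
\end{equation}
This proves \eqref{eq:resultQ}.

\subsection{Efficiency of the Estimated Plays}

Let $L_t(s):=v_*(s)-U(\pi_t;s)\ge0$ and $h_t(s):=v_*(s)-\pi_t(s)\cdot Q_*(s,\cdot)$.
The Bellman equation for $U(\pi_t;\cdot)$ and \eqref{eq:bellman} give
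\[
L_t(s)=h_t(s)+\gamma\sum_{a,s'}\pi_t(s)(a)\,p(s'\mid s,a)\,L_t(s'),
\]
so $\max_sL_t(s)\le\max_sh_t(s)/(1-\gamma)$. On the other hand,
\[
h_t(s)=(v_*-v_t)(s)+\pi_t(s)\cdot(Q_t-Q_*)(s,\cdot).
\]
By \eqref{eq:values} and \eqref{eq:D}, we get
$\limsup_t\max_sh_t(s)\le D^-+\eta+D^+\le\eta/(1-\gamma)$. This proves
\eqref{eq:resultU} and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}\label{sec:conclusion}

We proved the efficiency of the four logit-Q dynamics from a balance equation for the
action counts. The proof separates the roles of the ingredients. The tracking result
uses the revision rule only through the Lipschitz dependence of $P_q$ on $q$ and the
lower bound on single-agent moves. The softmax form enters afterwards, when we identify
the almost invariant distributions and evaluate their payoffs. The same tracking
argument may therefore be useful for other revision rules in stochastic games.

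\appendix

\section{Proof of Lemma~\ref{lem:static}}\label{app:static}

Write $G=G_q$ and $g=\br(q)$. A single revision by agent $i$ redraws $a^i$ from its
conditional distribution under $g$ given $a^{-i}$, so $gG=g$.

Any two profiles are joined by an $N$-step path that changes at most one coordinate per
step, so every entry of $G^N$ is at least $\epsilon$. Subtracting $\epsilon$ from every
entry leaves a nonnegative matrix with row sums at most $1-\epsilon$. It does not change
the product $(\nu-g)G^N$, because the entries of $\nu-g$ sum to zero. Stochastic
matrices do not increase the $\ell^1$ norm of row vectors, and hence
\[
\|\nu-g\|_1\le\|\nu-\nu G^N\|_1+\|(\nu-g)G^N\|_1
\le N\|\nu-\nu G\|_1+(1-\epsilon)\|\nu-g\|_1 .
\]
Thus $\|\nu-g\|_1\le(N/\epsilon)\|\nu-\nu G\|_1$.

Conditioning on the number of revising agents gives $P_q=p_0\,\mathrm{Id}+p_1G+p_2E$
for some stochastic matrix $E$. So $\nu-\nu P_q=p_1(\nu-\nu G)+p_2(\nu-\nu E)$, and
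\[
\|\nu-g\|_1\le\frac{N}{\epsilon p_1}\big(\|\nu-\nu P_q\|_1+2p_2\big).
\]
Finally, Bernoulli's inequality gives $Np_2/p_1\le(1+p_2/p_1)^N-1=(1-\lambda)/\lambda$.
Therefore $2Np_2/(\epsilon p_1)\le2(1-\lambda)/(\lambda\epsilon)\le\Lambda$. \qed

\section{Proof of Lemma~\ref{lem:average}}\label{app:average}

$(i)$ The partial sums of $\sum_tw_t\xi_t$ form an $L^2$-bounded martingale, so they
converge almost surely. Hence the tails $M_t:=\sum_{u\ge t}w_u\xi_u$ tend to zero. The
shifted sequence $z_t:=x_t+M_t$ satisfies
\[
z_{t+1}=(1-w_t)z_t+w_t(y_t+M_t).
\]
Take any $m>\limsup y_t$. For all large $t$ we have $y_t+M_t\le m$, and so
$(z_{t+1}-m)^+\le(1-w_t)(z_t-m)^+$. If $\sum_tw_t=\infty$, this forces
$(z_t-m)^+\to0$, and therefore $\limsup x_t\le m$.

$(ii)$ Put $w_t=\chi_t/\max\{n_t,1\}$, $y_t=0$ and $x_0=0$. Then
$x_{t+1}=n_t^{-1}\sum_{u\le t}\chi_u\xi_u$ whenever $n_t\ge1$. Also
$\sum_tw_t^2\le\sum_kk^{-2}$, and $\sum_tw_t=\infty$ if $n_t\to\infty$. Apply $(i)$ to
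$x_t$ and to $-x_t$. \qed

\begin{thebibliography}{99}

\bibitem[Bena\"im and Raimond(2008)]{Benaim08}
M.~Bena\"im and O.~Raimond.
A class of non homogeneous self interacting random processes with applications to
learning in games and vertex-reinforced random walks. arXiv:0806.0806, 2008.

\bibitem[Benveniste et~al.(1990)]{Benveniste90}
A.~Benveniste, M.~M\'etivier, and P.~Priouret.
\emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem[Blume(1993)]{Blume93}
L.~E. Blume. The statistical mechanics of strategic interaction.
\emph{Games and Economic Behavior}, 5(3):387--424, 1993.

\bibitem[Borkar(2006)]{Borkar06}
V.~S. Borkar. Stochastic approximation with `controlled Markov' noise.
\emph{Systems \& Control Letters}, 55(2):139--145, 2006.

\bibitem[Donmez et~al.(2023)]{DUS23}
A.~S. Donmez, O.~Unlu, and M.~O. Sayin.
Logit-Q dynamics for efficient learning in stochastic teams.
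arXiv:2302.09806, 2023 (numbering as in the revised version).

\bibitem[Donmez et~al.(2024)]{Donmez24}
A.~S. Donmez, Y.~Arslantas, and M.~O. Sayin.
Team-fictitious play for reaching team-Nash equilibrium in multi-team games.
In \emph{Advances in Neural Information Processing Systems}, 2024. arXiv:2402.02147.

\bibitem[Jaakkola et~al.(1994)]{Jaakkola94}
T.~Jaakkola, M.~I. Jordan, and S.~P. Singh.
On the convergence of stochastic iterative dynamic programming algorithms.
\emph{Neural Computation}, 6(6):1185--1201, 1994.

\bibitem[Laitinen and Vihola(2024)]{Laitinen24}
P.~Laitinen and M.~Vihola.
An invitation to adaptive Markov chain Monte Carlo convergence theory.
arXiv:2408.14903, 2024.

\bibitem[Levin and Peres(2017)]{Levin17}
D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}.
American Mathematical Society, second edition, 2017.

\bibitem[Liu and Yang(1996)]{Liu96}
W.~Liu and W.~Yang.
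An extension of Shannon--McMillan theorem and some limit properties for nonhomogeneous
Markov chains. \emph{Stochastic Processes and their Applications}, 61:129--145, 1996.

\bibitem[Marden and Shamma(2012)]{Marden12}
J.~R. Marden and J.~S. Shamma.
Revisiting log-linear learning: Asynchrony, completeness and payoff-based
implementation. \emph{Games and Economic Behavior}, 75(2):788--808, 2012.

\bibitem[Puterman(1994)]{Puterman94}
M.~L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem[Shapley(1953)]{Shapley53}
L.~S. Shapley. Stochastic games.
\emph{Proceedings of the National Academy of Sciences}, 39(10):1095--1100, 1953.

\bibitem[Tsitsiklis(1994)]{Tsitsiklis94}
J.~N. Tsitsiklis. Asynchronous stochastic approximation and Q-learning.
\emph{Machine Learning}, 16:185--202, 1994.

\bibitem[Unlu and Sayin(2022)]{Unlu22}
O.~Unlu and M.~O. Sayin.
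Episodic logit-Q dynamics for efficient learning in stochastic teams.
arXiv:2205.13266, 2022.

\bibitem[Watkins and Dayan(1992)]{Watkins92}
C.~J. C.~H. Watkins and P.~Dayan. Q-learning.
\emph{Machine Learning}, 8:279--292, 1992.

\bibitem[Yang(2002)]{Yang02}
W.~Yang.
Convergence in the Ces\`aro sense and strong law of large numbers for nonhomogeneous
Markov chains. \emph{Linear Algebra and its Applications}, 354:275--288, 2002.

\bibitem[Zhang et~al.(2024)]{Zhang24}
R.~Zhang, G.~Zardini, A.~Ozdaglar, J.~Shamma, and N.~Li.
Equilibrium selection for multi-agent reinforcement learning: A unified framework.
arXiv:2406.08844, 2024.

\end{thebibliography}

\end{document}
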